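\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cone}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Domain monotonicity for Robin and Neumann eigenvalues]
{Domain monotonicity for Robin and Neumann eigenvalues
of planar convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inclusion $K\subset L$ of bounded convex planar domains orders
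neither their Robin nor their Neumann eigenvalues. We prove that all
these eigenvalues become ordered once $L$ is dilated by the factor
$1+\sqrt{1-|K|/|L|}<2$. This factor is optimal for every area ratio and
every positive Robin parameter. No dilation is needed when $L$ is the
Minkowski sum of $K$ and a convex set; in particular, every eigenvalue
is nonincreasing along outer parallel sets. Thin domains show that this
last statement fails in every dimension $n\ge3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A membrane with fixed edge has lower frequencies than any membrane it
contains. This principle of domain monotonicity is a basic source of
Dirichlet eigenvalue estimates, since it allows one to replace a domain
by another whose spectrum is known. It fails when the edge is free or
elastically supported, that is, under Neumann or Robin conditions, and
convexity does not restore it. The domain monotonicity problem asks what
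takes its place. We refer to Bucur, Freitas, and Kennedy~\cite{BFK} for
a survey of the Robin problem.

Throughout, a \emph{convex domain} is a nonempty bounded open convex
set. For a convex domain $\Om$ and a parameter $\alpha\ge0$, the problem
\begin{equation}\label{eq:robin}
 -\Delta u=\lambda u\quad\text{in }\Om,\qquad
 \partial_\nu u+\alpha u=0\quad\text{on }\bd
\end{equation}
has eigenvalues
$0\le\lambda_0(\Om,\alpha)<\lambda_1(\Om,\alpha)\le\cdots$, repeated
according to multiplicity. They are the min--max values of
\[
 \frac{\int_\Om|\nabla v|^2+\alpha\int_\bd v^2}{\int_\Om v^2},
 \qquad 0\ne v\in H^1(\Om).
\]
The Neumann eigenvalues are $\mu_k(\Om)=\lambda_k(\Om,0)$. Test
functions cannot be extended by zero, so an inclusion gives no evident
relation between two such quotients. A thin rectangle along the diagonal
of a square, for example, has smaller $\mu_1$ than the square.

For positive $\alpha$, the classical substitute concerns the lowest
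eigenvalue and requires a ball between the two domains; see also Payne
and Schaefer~\cite{PS}.

\begin{theorem}[Giorgi--Smits, \cite{GS}]\label{thm:GS}
Let $K\subset B\subset L$, where $K,L\subset\R^n$ are convex domains and
$B$ is a ball. Then $\lambda_0(L,\alpha)\le\lambda_0(K,\alpha)$ for all
$\alpha>0$.
\end{theorem}

In the Neumann case, recent work treats arbitrary convex inclusions at
the cost of a constant factor.

\begin{theorem}[Funano, \cite{Funano}]\label{thm:Funano}
There is a universal constant $C$ such that
\[
 \mu_k(L)\le Cn^2\mu_k(K)
\]
for all convex domains $K\subset L\subset\R^n$ and all $k\ge1$.
\end{theorem}

\begin{theorem}[Freitas--Kennedy, \cite{FK}, planar case]\label{thm:FK}
For convex domains $K\subset L\subset\R^2$,
\[
 \mu_1(L)\le\frac{4j_{0,1}^2}{\pi^2}\,\mu_1(K),
\]
where $j_{0,1}$ is the first positive zero of the Bessel function $J_0$.
The constant is optimal.
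\end{theorem}

The associated shape optimization problems are studied in \cite{CFH}.
Li, Sun, and Wang~\cite{LSW} remove the constant from
Theorem~\ref{thm:FK} when $L$ is a sufficiently elongated rectangle of
least area containing $K$.

One may also keep the constant equal to one and strengthen the inclusion.
Klartag and Putterman~\cite{KP} proved that the whole spectrum of a
log-concave measure decreases under Gaussian convolution. The geometric
counterpart of this operation is Minkowski addition of a ball. In the
plane, the ratio of area to perimeter is superadditive under Minkowski
addition~\cite{FGM}, and this ratio governs $\lambda_0(\Om,\alpha)$ to
first order as $\alpha\downarrow0$.

These results leave two questions open. First, how much must $L\supset K$
be dilated for its entire spectrum to lie below that of $K$, whatever the
Robin parameter? Second, do the eigenvalues of a convex domain decrease
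when a ball, or another convex set, is added to it? We know of no earlier
answer to the second question even for $\mu_1$ and parallel sets in the
plane.

We answer the first question in the plane and the second in every
dimension $n\ge2$. For convex domains $K\subset L\subset\R^2$,
Theorem~\ref{thm:inclusion} gives
\[
 \lambda_k(tL,\alpha)\le\lambda_k(K,\alpha),\qquad
 t=1+\sqrt{1-|K|/|L|},
\]
for all $k\ge0$ and $\alpha\ge0$. When $\alpha>0$, no smaller function of
the area ratio will do. Theorem~\ref{thm:sum} gives
\[
 \lambda_k(K+M,\alpha)\le\lambda_k(K,\alpha)
\]
for every compact convex $M\subset\R^2$, and shows that this is false in
$\R^n$, $n\ge3$, even when $M$ is a ball. Both inequalities follow from
one criterion involving only areas, Theorem~\ref{thm:main}. That criterion
also places the spectrum of any convex planar domain between the spectra
of two disks determined by its area and perimeter.

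The proof follows an eigenvalue along the Minkowski segment joining two
domains. Its derivative is the integral of the normal velocity against
a boundary density which, unlike its Dirichlet analogue, can change sign.
We read this integral as a mixed area. The mixed area is a form of
Lorentzian signature, so the derivative has a sign as soon as both
arguments lie in the forward light cone. Section~\ref{sec:mixed} describes
this cone, and Section~\ref{sec:variation} computes the density. The main
step is Section~\ref{sec:area}, where the signed area attached to the
density is written as a sum of nonnegative terms of degree four in the
eigenfunction. Section~\ref{sec:comparison} deduces the eigenvalue
inequalities. Sections~\ref{sec:sharp} and~\ref{sec:higher} use thin
domains to prove optimality and to construct the counterexamples.

\section{Statement and notation}\label{sec:statement}

We write $|K|$ and $P(K)$ for the area and perimeter of a planar convex
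set. The mixed area $V(K,L)$ is defined by
\[
 |K+L|=|K|+2V(K,L)+|L|.
\]
It is symmetric, Minkowski linear and monotone in each argument, and
\[
 V(K,K)=|K|,\qquad V(K,B_1)=\tfrac12P(K),\qquad V(K,L)^2\ge|K||L|,
\]
where $B_r$ is the open ball of radius $r$ about the origin; see
\cite[Chapters~5 and~7]{Schneider}. The eigenvalues are continuous and
nondecreasing in $\alpha$, and
\begin{equation}\label{eq:scaling}
 \lambda_k(t\Om,\alpha)=t^{-2}\lambda_k(\Om,t\alpha),\qquad t>0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $K,L\subset\R^2$ be convex domains such that
\begin{equation}\label{eq:hyp}
 |K|\le|L|,\qquad 2V(K,L)\le|K|+|L|.
\end{equation}
Then, for all $k\ge0$ and $\alpha\ge0$,
\begin{equation}\label{eq:main}
 \boxed{\quad\lambda_k(L,\alpha)\le\lambda_k(K,\alpha).\quad}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:inclusion}
Let $K\subset L\subset\R^2$ be convex domains. Then, for all $k\ge0$ and
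$\alpha\ge0$,
\begin{equation}\label{eq:inclusion}
 \boxed{\quad\lambda_k(tL,\alpha)\le\lambda_k(K,\alpha),\qquad
 t=1+\sqrt{1-\frac{|K|}{|L|}}.\quad}
\end{equation}
In particular,
\begin{equation}\label{eq:factor}
 \lambda_k(L,\alpha)\le t^2\lambda_k(K,\alpha)\le4\lambda_k(K,\alpha).
\end{equation}
For each $\alpha>0$ and each value of $|K|/|L|$ in $(0,1]$, the factor
$t$ in \eqref{eq:inclusion} cannot be decreased.
\end{theorem}

\begin{theorem}\label{thm:sum}
Let $\alpha\ge0$.
\begin{enumerate}
\item[(i)] If $K\subset\R^2$ is a convex domain and $M\subset\R^2$ is a
nonempty compact convex set, then
$\lambda_k(K+M,\alpha)\le\lambda_k(K,\alpha)$ for all $k\ge0$.
\item[(ii)] For every $n\ge3$ and $k\ge1$, there are a convex domain
$K\subset\R^n$ and $r>0$ such that
$\lambda_k(K+B_r,\alpha)>\lambda_k(K,\alpha)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:roots}
Let $K,L\subset\R^2$ be any convex domains, and let $0<r_-\le r_+$ be the
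roots of $|L|r^2-2V(K,L)r+|K|$. Then, for all $k\ge0$ and $\alpha\ge0$,
\begin{equation}\label{eq:roots}
 \lambda_k(r_+L,\alpha)\le\lambda_k(K,\alpha)\le\lambda_k(r_-L,\alpha).
\end{equation}
In particular, if $K^*$ is a disk with the area of $K$, then for all
$k\ge1$
\begin{equation}\label{eq:deficit}
 \frac{1-\delta}{1+\delta}\le\frac{\mu_k(K)}{\mu_k(K^*)}
 \le\frac{1+\delta}{1-\delta},\qquad
 \delta=\sqrt{1-\frac{4\pi|K|}{P(K)^2}}.
\end{equation}
\end{corollary}

\begin{remark*}[Scope of the optimality]
The factor in \eqref{eq:inclusion} is forced by the lowest Robin
eigenvalue. We do not claim that it is optimal for an individual index
$k\ge1$ or for $\alpha=0$. In the planar Neumann case, \eqref{eq:factor}
replaces the constant of Theorem~\ref{thm:Funano} by one that is less
than $4$ and tends to $1$ with the area ratio, uniformly in $k$. For
$k=1$ it improves on Theorem~\ref{thm:FK} when $|K|\ge0.72\,|L|$.
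\end{remark*}

\section{Mixed areas and approximation}\label{sec:mixed}

Put $\nu(\theta)=(\cos\theta,\sin\theta)$, and let
$h_K(\theta)=\sup_{x\in K}x\cdot\nu(\theta)$ be the support function
of $K$. For $2\pi$-periodic Lipschitz functions define
\[
 V(g,h)=\frac12\int_0^{2\pi}(gh-g'h')\dd\theta.
\]
Then $V(h_K,h_L)=V(K,L)$. The Lorentzian character of this form is
classical; see Debin and Fillastre~\cite{DF}. Explicitly, if
$g=g_0+\sum_{j\ge1}(a_j\cos j\theta+b_j\sin j\theta)$, then
\begin{equation}\label{eq:fourier}
 V(g,g)=\pi\bigl(g_0^2-\|g\|_*^2\bigr),\qquad
 \|g\|_*^2=\frac12\sum_{j\ge2}(j^2-1)(a_j^2+b_j^2).
\end{equation}
The forward light cone is
\[
 \cone=\{g:\ g_0\ge\|g\|_*\}.
\]

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(i)] If $g,z\in\cone$, then $V(g,z)\ge0$.
\item[(ii)] If $V(g,g)\ge0$ and $V(g,h_\Om)\ge0$ for some convex
domain $\Om$, then $g\in\cone$.
\end{enumerate}
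\end{lemma}

\begin{proof}
Polarizing \eqref{eq:fourier} and using Cauchy--Schwarz gives, for
all $g$ and $z$,
\begin{equation}\label{eq:CS}
 |V(g,z)-\pi g_0z_0|\le\pi\|g\|_*\|z\|_*.
\end{equation}
This proves (i). For (ii), write $h=h_\Om$. We have
$h_0=P(\Om)/(2\pi)>0$ and $V(h,h)=|\Om|>0$, hence $h_0>\|h\|_*$. Also
$|g_0|\ge\|g\|_*$. If $g_0$ were negative, \eqref{eq:CS} would give
$V(g,h)\le\pi|g_0|(\|h\|_*-h_0)<0$, contrary to the assumption.
\end{proof}

The following continuity property is well known. We include a proof that
covers all $\alpha\ge0$ and all dimensions at once.

\begin{lemma}\label{lem:continuity}
Let $\Om_j,\Om\subset\R^n$ be convex domains with
$\overline{\Om_j}\to\overline\Om$ in the Hausdorff distance. Then
$\lambda_k(\Om_j,\alpha)\to\lambda_k(\Om,\alpha)$ for all $k\ge0$ and
$\alpha\ge0$.
\end{lemma}

\begin{proof}
We may assume that all the domains contain one fixed ball about the
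origin and lie in another. Their gauge functions $p_j$ are convex and
converge locally uniformly to the gauge $p$ of $\Om$. The maps
$T_j(x)=p(x)x/p_j(x)$ send $\Om$ onto $\Om_j$ and are uniformly
bi-Lipschitz. By convexity, $\nabla p_j\to\nabla p$, and hence
$DT_j\to I$, wherever $p$ and all the $p_j$ are differentiable. These
points form a cone of full measure, so they include almost every point
of $\bd$. The Rayleigh quotient of $\Om_j$ therefore pulls back to
\[
 \frac{\int_\Om A_j\nabla v\cdot\nabla v+\alpha\int_\bd b_jv^2}
      {\int_\Om c_jv^2},
\]
where $A_j,b_j,c_j$ have uniform positive upper and lower bounds and
converge almost everywhere to $I,1,1$.

Testing with the first $k+1$ eigenfunctions of $\Om$ gives
$\limsup_j\lambda_k(\Om_j,\alpha)\le\lambda_k(\Om,\alpha)$. It follows
that the pullbacks of the first $k+1$ orthonormal eigenfunctions of
$\Om_j$ are bounded in $H^1(\Om)$. Pass to a subsequence realizing the
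lower limit of $\lambda_k(\Om_j,\alpha)$ along which they converge weakly
in $H^1(\Om)$, and strongly in $L^2(\Om)$ and $L^2(\bd)$. The limits are
orthonormal. If $v_j\rightharpoonup v$ is a fixed linear combination of
them, then $A_j^{1/2}\nabla v_j\rightharpoonup\nabla v$ in $L^2$. Thus the
Rayleigh quotient of $\Om$ is at most $\liminf_j\lambda_k(\Om_j,\alpha)$
on the span of the limits, and the min--max principle finishes the proof.
\end{proof}

\section{The stress tensor and differentiation of eigenvalues}
\label{sec:variation}

Call a convex domain $\Om\subset\R^2$ \emph{regular} if its support
function $h$ is $C^\infty$ and $h+h''>0$. Let $J$ be the counterclockwise
rotation by $\pi/2$ and put $\tau=J\nu$. The boundary of a regular domain
is the smooth curve
\begin{equation}\label{eq:param}
 \theta\longmapsto h(\theta)\nu(\theta)+h'(\theta)\tau(\theta),
\end{equation}
with outward normal $\nu$ and curvature $\kappa=1/(h+h'')$. We use
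\eqref{eq:param} to identify functions on $\bd$ with functions of
$\theta$. A subscript $s$ denotes the derivative in arclength, so that
\[
 \dd\theta=\kappa\dd s,\qquad \nu_s=\kappa\tau,\qquad\tau_s=-\kappa\nu.
\]
Integrals over $\bd$ are taken with respect to $\dd s$.

Let $u$ be a nonzero real solution of \eqref{eq:robin} on a regular domain.
Then $u\in C^\infty(\overline\Om)$. Define its stress tensor and its
boundary density by
\begin{align}
 S&=(\lambda u^2-|\nabla u|^2)I+2\nabla u\otimes\nabla u,\label{eq:S}\\
 f&=(\lambda+\alpha^2-\alpha\kappa)u^2-u_s^2.\label{eq:f}
\end{align}
The equation gives
\begin{equation}\label{eq:Sprops}
 \dv S=2(\Delta u+\lambda u)\nabla u=0,\qquad \tr S=2\lambda u^2,\qquad
 \det S=\lambda^2u^4-|\nabla u|^4.
\end{equation}
On the boundary $\nabla u=u_s\tau-\alpha u\nu$, so
$S\nu=(\lambda u^2+\alpha^2u^2-u_s^2)\nu-2\alpha uu_s\tau$. Hence
\begin{equation}\label{eq:traction}
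 S\nu+\alpha(u^2\tau)_s=f\nu.
\end{equation}
For a smooth vector field $X$, the divergence theorem and an integration
by parts along $\bd$ now yield
\begin{equation}\label{eq:rellich}
 \int_\bd f\,X\cdot\nu=\int_\Om S:DX-\alpha\int_\bd u^2\,\tau\cdot X_s.
\end{equation}
The choice $X(x)=x$ shows that, when $\lambda>0$,
\begin{equation}\label{eq:dilation}
 \int_\bd fh=2\lambda\int_\Om u^2-\alpha\int_\bd u^2
 =\int_\Om(\lambda u^2+|\nabla u|^2)>0.
\end{equation}

We need Hadamard's formula in a form that allows multiple eigenvalues.

\begin{lemma}\label{lem:hadamard}
Let $\Om$ be regular, with support function $h$, and let $g$ be smooth and
$2\pi$-periodic. For small $|t|$, let $\Om_t$ have support function $h+tg$.
Then $t\mapsto\lambda_k(\Om_t,\alpha)$ has a right derivative at $0$, equal
to
\[
 -\int_\bd fg,
\]
where $f$ is the density \eqref{eq:f} of some $L^2$-normalized
eigenfunction for $\lambda_k(\Om,\alpha)$.
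\end{lemma}

\begin{proof}
Extend $g\nu+g'\tau$ from $\bd$ to a smooth compactly supported vector
field $X$. By \eqref{eq:param}, the diffeomorphism $\Phi_t(x)=x+tX(x)$
maps $\Om$ onto $\Om_t$ for small $|t|$. The energy and the mass pull back
to
\begin{align*}
 q_t(v)&=\int_\Om|(D\Phi_t)^{-T}\nabla v|^2\det D\Phi_t
        +\alpha\int_\bd v^2|\tau+tX_s|,\\
 m_t(v)&=\int_\Om v^2\det D\Phi_t.
\end{align*}
After multiplying $v$ by $(\det D\Phi_t)^{1/2}$, we obtain an analytic
family of closed symmetric forms on $L^2(\Om)$, with domain $H^1(\Om)$ and
compact resolvent. By the Rellich--Kato theorem \cite[Chapter~VII]{Kato},
the eigenvalues near $\lambda=\lambda_k(\Om,\alpha)$ form finitely many
analytic branches with analytic real normalized eigenfunctions. Two
branches either coincide or are strictly ordered for small $t>0$. Hence
$\lambda_k(\Om_t,\alpha)$ follows a single branch for small $t\ge0$.
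Let $u$ be the eigenfunction of that branch at $t=0$. The derivative of
the branch is
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}
   \bigl(q_t(u)-\lambda m_t(u)\bigr)
 &=\int_\Om\bigl[(|\nabla u|^2-\lambda u^2)\dv X
             -2\nabla u\cdot DX\,\nabla u\bigr]\\
 &\quad+\alpha\int_\bd u^2\,\tau\cdot X_s.
\end{align*}
The first integrand is $-S:DX$, and \eqref{eq:rellich} gives the result.
\end{proof}

\section{The signed area of the boundary density}\label{sec:area}

In this section $\Om$ is regular and $u$ is a nonzero real solution of
\eqref{eq:robin} with $\lambda>0$. We construct a closed curve with
velocity $f\tau$ and compute its signed area. The construction uses the
potential of a divergence-free planar stress tensor, which goes back to
Airy and was applied to semilinear equations by Smyrnelis~\cite{Smy}.

\begin{lemma}\label{lem:curve}
There is a smooth $2\pi$-periodic function $z$ such that
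\begin{equation}\label{eq:pairing}
 \int_\bd fg=2V(z,g)
\end{equation}
for every smooth $2\pi$-periodic $g$, and
\begin{equation}\label{eq:areaZ}
 V(z,z)=\int_\Om\det S-\alpha\int_\bd u^2f
        -\frac{\alpha^2}2\int_\bd\kappa u^4.
\end{equation}
\end{lemma}

\begin{proof}
Since $\dv S=0$, both rows of
\[
 JSJ^{T}=\begin{pmatrix}S_{22}&-S_{12}\\-S_{12}&S_{11}\end{pmatrix}
\]
are curl-free. As $\Om$ is simply connected, there is a smooth map
$Y:\overline\Om\to\R^2$ with $DY=JSJ^{T}$. Along the boundary,
$Y_s=DY\tau=JS\nu$. Define
\[
 Z=Y-\alpha u^2\nu,\qquad z=Z\cdot\nu\qquad\text{on }\bd.
\]
Since $J\tau=-\nu$, equation \eqref{eq:traction} gives
\[
 Z_s=J\bigl(S\nu+\alpha(u^2\tau)_s\bigr)=f\tau.
\]
Differentiating in $\theta$, we find $z'=Z\cdot\tau$ and $z''=f/\kappa-z$.
Therefore
\[
 2V(z,g)=\int_0^{2\pi}(z+z'')g\dd\theta=\int_\bd fg,
\]
which is \eqref{eq:pairing}.

Write $a\wedge b=\det(a,b)$, so that $a\wedge\tau=a\cdot\nu$. By
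\eqref{eq:pairing} and by Stokes' theorem, respectively,
\[
 V(z,z)=\frac12\int_\bd Z\wedge Z_s,\qquad
 \int_\Om\det S=\int_\Om\det DY=\frac12\int_\bd Y\wedge Y_s.
\]
Put $N=\alpha u^2\nu$, so that $Y=Z+N$. Integration by parts gives
$\int_\bd Z\wedge N_s=\int_\bd N\wedge Z_s$, and thus
\[
 \int_\Om\det S=V(z,z)+\int_\bd N\wedge Z_s+\frac12\int_\bd N\wedge N_s.
\]
Since $N\wedge Z_s=\alpha u^2f$ and $N\wedge N_s=\alpha^2\kappa u^4$, this
is \eqref{eq:areaZ}.
\end{proof}

When $\alpha=0$, the inequality $V(z,z)\ge0$ reads
$\int_\Om|\nabla u|^4\le\lambda^2\int_\Om u^4$. This fourth-order estimate
is contained in the work of Tang and Zhang~\cite[Section~2]{TZ} on ratios
of Neumann eigenvalues. To treat all $\alpha\ge0$, we derive an identity
for the classical $P$-function (see \cite{Sperb})
\[
 e=|\nabla u|^2+\lambda u^2.
\]

\begin{lemma}\label{lem:bochner}
We have
\begin{equation}\label{eq:bochner}
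 \lambda\int_\Om\nabla e\cdot\nabla(u^2)
 =\int_\Om|\nabla e|^2+\int_\bd\kappa|\nabla u|^4
  +\alpha\int_\bd\Bigl(\frac43u_s^4+4\alpha^2u^2u_s^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=D^2u$ and $C=(\tr H)I-H$. Then $\dv C=0$ and, in two dimensions,
$CH=(\det H)I$. Since $\tr H=-\lambda u$,
\[
 \nabla e=2(H+\lambda uI)\nabla u=-2C\nabla u,\qquad
 \Delta e=-2\tr(CH)=-4\det H.
\]
Together with $\nabla|\nabla u|^2=2H\nabla u$, this gives
$\nabla e\cdot\nabla|\nabla u|^2=|\nabla u|^2\Delta e$. Consequently
\[
 \frac12\dv\bigl(|\nabla u|^2\nabla e\bigr)
 =\nabla e\cdot\nabla|\nabla u|^2
 =|\nabla e|^2-\lambda\nabla e\cdot\nabla(u^2),
\]
and so
\begin{equation}\label{eq:interior}
 \lambda\int_\Om\nabla e\cdot\nabla(u^2)
 =\int_\Om|\nabla e|^2-\frac12\int_\bd|\nabla u|^2\,\partial_\nu e.
\end{equation}

Write $u_\nu=\partial_\nu u$. Differentiating $u_s=\nabla u\cdot\tau$ and
$u_\nu=\nabla u\cdot\nu$ along the boundary gives
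\[
 H_{\tau\tau}=u_{ss}+\kappa u_\nu,\qquad
 H_{\tau\nu}=(u_\nu)_s-\kappa u_s.
\]
With $u_\nu=-\alpha u$, it follows that
\[
 -\frac12\partial_\nu e=\nu\cdot C\nabla u
 =H_{\tau\tau}u_\nu-H_{\tau\nu}u_s
 =\kappa|\nabla u|^2+\alpha(u_s^2-uu_{ss}).
\]
Finally, integration by parts on the closed curve $\bd$ gives
\[
 -\int_\bd uu_s^2u_{ss}=\frac13\int_\bd u_s^4,\qquad
 -\int_\bd u^3u_{ss}=3\int_\bd u^2u_s^2.
\]
Since $|\nabla u|^2=u_s^2+\alpha^2u^2$ on $\bd$, we obtain
\[
 \int_\bd|\nabla u|^2(u_s^2-uu_{ss})
 =\int_\bd\Bigl(\frac43u_s^4+4\alpha^2u^2u_s^2\Bigr).
\]
Inserting these formulas in \eqref{eq:interior} proves \eqref{eq:bochner}.
\end{proof}

\begin{theorem}\label{thm:area}
The function $z$ of Lemma~\ref{lem:curve} satisfies
\begin{equation}\label{eq:area}
 \boxed{\;
 \begin{aligned}
 2\lambda V(z,z)&=\int_\Om|\nabla e|^2
   +\int_\bd\kappa\bigl(|\nabla u|^4+\lambda\alpha^2u^4\bigr)\\
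  &\quad+4\alpha\int_\bd
      \Bigl(\frac13u_s^4+(\lambda+\alpha^2)u^2u_s^2\Bigr).
 \end{aligned}\;}
\end{equation}
Moreover,
\begin{equation}\label{eq:sign}
 \int_\bd fg\ge0\qquad\text{for every smooth }g\in\cone.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:Sprops},
$\det S=e\,(\lambda u^2-|\nabla u|^2)=-\frac12e\,\Delta(u^2)$. Green's
formula and the boundary condition give
\[
 \int_\Om\det S=\frac12\int_\Om\nabla e\cdot\nabla(u^2)
                +\alpha\int_\bd u^2e.
\]
On the boundary, $e-f=2u_s^2+\alpha\kappa u^2$. Hence \eqref{eq:areaZ}
becomes
\[
 V(z,z)=\frac12\int_\Om\nabla e\cdot\nabla(u^2)
   +2\alpha\int_\bd u^2u_s^2+\frac{\alpha^2}2\int_\bd\kappa u^4.
\]
Multiplying by $2\lambda$ and applying Lemma~\ref{lem:bochner} proves
\eqref{eq:area}.

Every term on the right of \eqref{eq:area} is nonnegative, because
$\kappa>0$, $\lambda>0$ and $\alpha\ge0$. Thus $V(z,z)\ge0$. By
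\eqref{eq:pairing} and \eqref{eq:dilation}, also $V(z,h_\Om)>0$.
Lemma~\ref{lem:cone}(ii) shows that $z\in\cone$, and \eqref{eq:sign}
follows from Lemma~\ref{lem:cone}(i) and \eqref{eq:pairing}.
\end{proof}

\begin{remark}
Only the equation and the boundary condition enter \eqref{eq:area}. No
positivity or minimizing property of $u$ is used, which is why the
comparison holds for every index.
\end{remark}

\section{Eigenvalue comparison}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=\alpha=0$ is trivial, so we may assume that the eigenvalues
in question are positive. Put $g=h_L-h_K$. By \eqref{eq:hyp},
\[
 V(g,g)=|K|+|L|-2V(K,L)\ge0,\qquad V(g,h_{K+L})=|L|-|K|\ge0.
\]
Hence $g\in\cone$ by Lemma~\ref{lem:cone}(ii).

Suppose first that $K$ and $L$ are regular. The domains
$\Om_t=(1-t)K+tL$, $0\le t\le1$, have support functions $h_K+tg$ and are
regular as well. The function $t\mapsto\lambda_k(\Om_t,\alpha)$ is
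continuous by Lemma~\ref{lem:continuity}. By Lemma~\ref{lem:hadamard} and
\eqref{eq:sign}, it has a nonpositive right derivative at every point of
$[0,1)$. It is therefore nonincreasing, which proves \eqref{eq:main}.

In general, let $\eta_\eps\ge0$ be a smooth approximate identity on the
circle, with integral one. Support functions satisfy $h+h''\ge0$ in the
sense of distributions, so
\[
 h_K*\eta_\eps+\eps\qquad\text{and}\qquad h_L*\eta_\eps+\eps
\]
are the support functions of regular domains $K_\eps$ and $L_\eps$. Their
difference $g*\eta_\eps$ lies in $\cone$, since convolution with
$\eta_\eps$ preserves $g_0$ and does not increase any of the numbers
$a_j^2+b_j^2$ in \eqref{eq:fourier}. The preceding argument gives
$\lambda_k(L_\eps,\alpha)\le\lambda_k(K_\eps,\alpha)$. As $\eps\downarrow0$
the support functions converge uniformly, and Lemma~\ref{lem:continuity}
yields \eqref{eq:main}.
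\end{proof}

\begin{proof}[Proof of \eqref{eq:inclusion} and \eqref{eq:factor}]
Since $K\subset L$, we have $V(K,L)\le|L|$ and $|K|\le|tL|$. By the
choice of $t$,
\[
 |K|+|tL|-2V(K,tL)\ge|L|\Bigl(\frac{|K|}{|L|}+t^2-2t\Bigr)=0.
\]
Theorem~\ref{thm:main}, applied to $K$ and $tL$, gives
\eqref{eq:inclusion}. As $t\ge1$, \eqref{eq:scaling} then gives
\[
 \lambda_k(L,\alpha)\le\lambda_k(L,t\alpha)=t^2\lambda_k(tL,\alpha)
 \le t^2\lambda_k(K,\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}(i)]
For $L=K+M$ we have $|K|\le|L|$ and $|K|+|L|-2V(K,L)=|M|\ge0$, so
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
The roots are real and positive because $V(K,L)\ge\sqrt{|K||L|}$. They
satisfy
\[
 2V(K,r_\pm L)=|K|+|r_\pm L|,\qquad
 |r_-L|\le r_-r_+|L|=|K|\le|r_+L|.
\]
Applying Theorem~\ref{thm:main} to the pairs $(K,r_+L)$ and $(r_-L,K)$
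proves \eqref{eq:roots}. For $L=B_1$ the roots are
$r_\pm=(1\pm\delta)P(K)/(2\pi)$, and $K^*$ has radius $\sqrt{r_-r_+}$. Now
\eqref{eq:deficit} follows from \eqref{eq:scaling} with $\alpha=0$.
\end{proof}

\section{Sharpness of the dilation factors}\label{sec:sharp}

The next proposition completes the proof of Theorem~\ref{thm:inclusion}.

\begin{proposition}\label{prop:triangle}
Let $\alpha>0$, $0\le a<1$ and $0<t<1+a$. There are convex planar domains
$K\subset L$ with $|K|/|L|=1-a^2$ and
\[
 \lambda_0(tL,\alpha)>\lambda_0(K,\alpha).
\]
\end{proposition}

\begin{proof}
The eigenvalue $\lambda_0(\Om,0)=0$ is simple, with constant eigenfunction.
First-order perturbation theory therefore gives
$\lambda_0(\Om,\beta)=\beta P(\Om)/|\Om|+o(\beta)$ as $\beta\downarrow0$.
By \eqref{eq:scaling},
\begin{equation}\label{eq:small}
 \lim_{c\downarrow0}c\,\lambda_0(c\Om,\alpha)
 =\alpha\frac{P(\Om)}{|\Om|}.
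\end{equation}
Take a thin triangle and cut off its tip:
\[
 L_\eps=\{(x,y):0<x<1,\ 0<y<\eps x\},\qquad
 K_\eps=L_\eps\cap\{x>a\}.
\]
Then $|K_\eps|/|L_\eps|=1-a^2$, while $P(L_\eps)\to2$ and
$P(K_\eps)\to2(1-a)$ as $\eps\downarrow0$. By \eqref{eq:small},
\[
 \lim_{\eps\downarrow0}\lim_{c\downarrow0}
 \frac{\lambda_0(tcL_\eps,\alpha)}{\lambda_0(cK_\eps,\alpha)}
 =\frac1t\cdot\frac{1-a^2}{1-a}=\frac{1+a}{t}>1.
\]
It suffices to take $K=cK_\eps$ and $L=cL_\eps$, with first $\eps$ and then
$c$ small.
\end{proof}

\begin{remark}
Both bounds in \eqref{eq:roots} are attained for $\alpha=0$, for every
$k\ge1$ and all prescribed values of $r_\pm$. Indeed, for
\[
 L=(0,1)\times(0,\eps),\qquad K=(0,a)\times(0,b\eps),
\]
we have $2V(K,L)=(a+b)\eps$, so the roots are $a$ and $b$. For small
$\eps$, $\mu_k(K)=k^2\pi^2/a^2=\mu_k(aL)$, and $a$ may be either root.
\end{remark}

\section{Counterexamples in higher dimensions}\label{sec:higher}

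For a positive weight $\rho$ on an interval, let $\mu_k[\rho]$, $k\ge0$, be
the min--max values of $\int\rho|v'|^2/\int\rho v^2$ on the space of locally
absolutely continuous functions for which both integrals are finite. We use
the familiar comparison between a thin domain and an interval weighted by
its sectional volumes. A quantitative version, for sections perpendicular
to a diameter, is proved by Hu~\cite{Hu}. The following qualitative form is
enough here.

\begin{lemma}\label{lem:thin}
Let $G\subset\R\times\R^{n-1}$ be a convex domain, let $\rho(x)$ be the
volume of its section over $x$, and put $G^T=\{(x,w/T):(x,w)\in G\}$. Then
$\mu_k(G^T)\le\mu_k[\rho]$ for all $T>0$, and $\mu_k(G^T)\to\mu_k[\rho]$ as
$T\to\infty$.
\end{lemma}

\begin{proof}
The Neumann quotient of $G^T$ pulls back to
\[
 \frac{\int_G(|\partial_xv|^2+T^2|\nabla_wv|^2)}{\int_Gv^2}.
\]
On functions of $x$ alone this is the weighted quotient, which proves the
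inequality. The first $k+1$ orthonormal eigenfunctions are thus bounded in
$H^1(G)$ as $T\to\infty$, and their $w$-gradients tend to zero in $L^2$.
Along a subsequence realizing $\liminf_{T\to\infty}\mu_k(G^T)$, they
converge weakly in $H^1(G)$ and strongly in $L^2(G)$ to orthonormal
functions of $x$ alone. On the span of these limits the weighted quotient
is at most that lower limit, which is therefore at least $\mu_k[\rho]$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $m,k\ge1$ be integers, and put
$\phi(\sigma)=\mu_k[x^m(1+\sigma x)]$, where the interval is $(0,1)$. Then
$\phi$ is differentiable at $0$ and $\phi'(0)>0$.
\end{lemma}

\begin{proof}
At $\sigma=0$ this is the radial Neumann problem on the unit ball of
$\R^{m+1}$. The eigenvalue $\mu=\phi(0)>0$ is simple, and its eigenfunction
$v$ is smooth on $[0,1]$ and satisfies
\[
 (x^mv')'=-\mu x^mv,\qquad v'(0)=v'(1)=0.
\]
Normalize $\int_0^1x^mv^2\dd x=1$. First-order perturbation theory, followed
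by testing the equation with $xv$, gives
\[
 \phi'(0)=\int_0^1x^{m+1}(|v'|^2-\mu v^2)\dd x=-\int_0^1x^mvv'\dd x.
\]
Put $F=x^mv'$. Then $F'=-\mu x^mv$, and $x^{-m}F^2$ vanishes at both
endpoints. Hence
\[
 \phi'(0)=\frac1\mu\int_0^1x^{-m}FF'\dd x
 =\frac m{2\mu}\int_0^1x^{m-1}|v'|^2\dd x>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}(ii)]
Put $m=n-2\ge1$. By Lemma~\ref{lem:tilt}, we can fix $\sigma\in(-1,0)$ with
$\phi(\sigma/2)>\phi(\sigma)$. In coordinates
$(x,y,\xi)\in\R\times\R^m\times\R$, consider the convex domains
\begin{align*}
 G&=\{0<x<1,\ |y|<x,\ |\xi|<1+\sigma x\},\\
 E&=\{0<x<1,\ |y|<x,\ |\xi|<2+\sigma x\}.
\end{align*}
Their sectional volumes are constant multiples of $x^m(1+\sigma x)$ and
$x^m(1+\sigma x/2)$, respectively. By Lemma~\ref{lem:thin}, we can fix
$T\ge1$ such that $\mu_k(E^T)>\phi(\sigma)$.

Let $D_\eps(x,y,\xi)=(x,\eps y,\eps^2\xi)$ and $K_\eps=D_\eps G$. The
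sectional volume of $K_\eps$ is proportional to that of $G$, so
Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:upper}
 \mu_k(K_\eps)\le\phi(\sigma).
\end{equation}
On the other hand,
\[
 K_\eps+B_{\eps^2}=D_\eps E_\eps,\qquad
 E_\eps=G+\eps^2D_\eps^{-1}B_1.
\]
The ellipsoid $\eps^2D_\eps^{-1}B_1$ has semi-axes $\eps^2$, $\eps$ and $1$
in the directions of $x$, $y$ and $\xi$. Hence
$\overline{E_\eps}\to\overline E$ in the Hausdorff distance. The Neumann
energy of $D_\eps E_\eps$ pulls back to $E_\eps$ with integrand
\[
 |\partial_xv|^2+\eps^{-2}|\nabla_yv|^2+\eps^{-4}|\partial_\xi v|^2,
\]
and for $\eps\le1/T$ both coefficients are at least $T^2$. Thus
$\mu_k(D_\eps E_\eps)\ge\mu_k(E_\eps^T)$, and Lemma~\ref{lem:continuity}
gives
\[
 \liminf_{\eps\downarrow0}\mu_k(K_\eps+B_{\eps^2})
 \ge\mu_k(E^T)>\phi(\sigma).
\]
In view of \eqref{eq:upper}, we can fix $\eps>0$ with
$\mu_k(K_\eps+B_{\eps^2})>\mu_k(K_\eps)$.

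By continuity in the Robin parameter, the same strict inequality holds for
$\lambda_k(\,\cdot\,,c\alpha)$ when $c>0$ is small. By \eqref{eq:scaling},
the domain $K=cK_\eps$ and the radius $r=c\eps^2$ have the required
property.
\end{proof}

\end{document}
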